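\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\GG}{{\mathbf G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\zz}{{\mathbf z}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\ii}{{\mathrm i}}

\begin{document}

\title[The universal elliptic KZB connection]{The universal elliptic KZB
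connection via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Calaque, Enriquez and Etingof that the
universal Knizhnik--Zamolodchikov--Bernard (KZB) form defines a flat connection
on the moduli space of elliptic curves with $n$ marked points. We show that no
nonzero element of the derived algebra of $\ft_{1,n}$ commutes with all the
generators $x_i$. Together with Liouville's theorem, this reduces flatness and
modular invariance to a check of residues. The same fact yields the derivations
of $\ft_{1,n}$ which enter the connection. The addition formula, the heat
equation and the inversion formula for theta functions are not used.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The KZ connection has a universal form, with values in the Lie algebra of
infinitesimal pure braids (\cite{Dr}). Its genus one analogue goes back to
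Bernard (\cite{Be}), and was put in universal form by Calaque, Enriquez and
Etingof (\cite{CEE}). Their main theorem says that an explicit $1$-form, built
from theta functions and Eisenstein series, defines a flat connection on a
principal bundle over the moduli space $\cM_{1,n}$ of elliptic curves with $n$
marked points, and over its unordered version $\cM_{1,[n]}$.

The proof in \cite{CEE} consists of several separate computations. Commutation
formulas in the Lie algebra $\ft_{1,n}$ show that certain maps $\delta_{2m}$ are
derivations. The modular transform of the connection is computed term by term.
The curvature is expanded in Lie monomials, and its coefficients are shown to
vanish by the addition formula, the heat equation and a further identity in
four variables. The case of one point moving on a punctured curve ($n=2$) was
found independently by Levin and Racinet (\cite{LR}) and is worked out in detail
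by Hain (\cite{Ha}). The computational method was extended to root systems in
\cite{TY} and to level structures in \cite{CG}. For one moving point, Fonseca
and Matthes (\cite{FM}) gave an algebraic construction based on universal vector
extensions and bar complexes.

The work closest to ours is that of Enriquez (\cite{En}). On the configuration
space of a fixed curve of any genus, he constructs a connection from its
residues and automorphy, and proves its flatness using its behavior under
simplicial morphisms and structural results on $\ft_{g,n}$. The idea of
combining residues and automorphy with the structure of the Lie algebra is thus
already present there, but the curve does not vary. Moduli directions in all
genera are treated locally, for a non-holomorphic connection, in \cite{DESZ}.
There too a major step is to show that certain maps are derivations, and it is
carried out in an auxiliary larger Lie algebra.

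In this paper we replace the computations of \cite{CEE} by one observation:
\emph{a holomorphic form with values in $[\hat\ft_{1,n},\hat\ft_{1,n}]$, which
has the lattice automorphy of the KZB connection and has no poles, is zero.}
It applies both to the curvature and to the difference between the connection
and its modular transform, and treats the variables $z_i$ and $\tau$ together.
As in genus zero, flatness then just says that each residue $t_{ij}$ commutes
with the rest of the connection along the diagonal $z_i=z_j$.

In Section \ref{sect:lie}, we show that the centralizer of the $x_i$ in
$[\ft_{1,n},\ft_{1,n}]$ is zero, and deduce that the $\delta_{2m}$ are
derivations. We use the freeness of the kernel of $\ft_{1,n}\to\ft_{1,n-1}$.
This is known from the study of surface braid groups (\cite{Bez,NTU}; see also
\cite{IK}), but we include a direct proof.

In Section \ref{sect:conn}, we construct the bundle, using a real analytic
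gauge of the kind introduced by Brown and Levin (\cite{BL}), and prove the main
theorem (Theorem \ref{thm:main}). These two sections reprove Theorems 1.3, 3.6
and 3.9 and Propositions 3.1, 3.4 and 3.8 of the arXiv version of \cite{CEE},
for all $n$. They use no result from the papers cited above.

In Section \ref{sect:form}, we recover the formality of the pure braid groups
of the torus, without using a presentation of these groups. The applications
to associators and Cherednik algebras in \cite{CEE} are not revisited.

Throughout, $n\geq1$ and $\lambda:=2\pi\ii$. A hat denotes degree completion,
and a function with values in a completed space is holomorphic if each of its
homogeneous components is.

\section{The Lie algebras $\ft_{1,n}$ and their derivations}\label{sect:lie}

\subsection{The Lie algebras $\ft_{1,n}$ and $\bar\ft_{1,n}$}

Equip $V=\CC x\oplus\CC y$ with the symplectic form such that
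$\langle x,y\rangle=1$. The Lie algebra $\ft=\ft_{1,n}$ is generated by elements
$v_i$ ($1\leq i\leq n$), depending linearly on $v\in V$, and $t_{ij}=t_{ji}$
($i\neq j$), subject to
\begin{equation}\label{rel}
[v_i,w_j]=\langle v,w\rangle t_{ij},\qquad [v_k,t_{ij}]=0,\qquad
[x_i,y_i]=-\sum_{j\neq i}t_{ij}.
\end{equation}
In such formulas, different letters $i,j,k,l$ denote different indices. The
grading is given by $\deg v_i=1$ and $\deg t_{ij}=2$. The $v_i$ generate $\ft$,
so $\ft':=[\ft,\ft]$ is the part of degree $\geq2$. The group $S_n$ acts by
permuting indices.

By (\ref{rel}), the sums $\sum_iv_i$ are central. The quotient of $\ft$ by these
sums is denoted $\bar\ft_{1,n}$, and images in it are marked with a bar.
Centrality gives $[v_i+v_j,t_{ij}]=0$. Since $t_{kl}=[x_k,y_l]$ and
$t_{ki}+t_{kj}=[x_k,y_i+y_j]$, we also get
\begin{equation}\label{braid}
[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ki}+t_{kj}]=0.
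\end{equation}
Thus the additional relations listed in \cite{CEE} follow from (\ref{rel}).

For $f\in\CC[[u]]$, set
$f_{ij}:=f(\ad x_i)(t_{ij})=f(-\ad x_j)(t_{ij})\in\hat\ft$. Applying
$f(\ad x_k)$ to (\ref{braid}), and using $[x_k,x_i]=[x_k,t_{ij}]=0$, we obtain
\begin{equation}\label{fbraid}
[t_{ij},f_{kl}]=0,\qquad [t_{ij},f_{ki}+f_{kj}]=0,\qquad [x_k,f_{ij}]=0.
\end{equation}

\subsection{The centralizer of the $x_i$}

In a free Lie algebra, the centralizer of a free generator $x$ is $\CC x$.
Indeed, let $a$ be a noncommutative polynomial which is not a polynomial in $x$.
Among its words other than powers of $x$, choose one, $w$, which begins with as
many letters $x$ as possible. Then $xw$ occurs in $xa$ but not in $ax$. In
particular, a free Lie algebra of rank $\geq2$ has trivial center.

Let $\fk_i\subset\ft$ be the subalgebra generated by $x_i$, $y_i$ and the
$t_{ij}$, $j\neq i$.

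\begin{lemma}\label{lem:free}
Let $n\geq2$. Then $\fk_n$ is an ideal with quotient $\ft_{1,n-1}$, and it is
freely generated by $x_n,y_n,t_{1n},\dots,t_{n-2,n}$.
\end{lemma}

{\em Proof.} For $i,k<n$, the brackets $[v_i,w_n]$, $[v_k,t_{in}]=0$ and
$[v_i,t_{in}]=[t_{in},v_n]$ lie in $\fk_n$, so $\fk_n$ is an ideal. Setting
$v_n=t_{in}=0$ in (\ref{rel}) gives the presentation of $\ft_{1,n-1}$.

Let $\ff$ be the Lie algebra generated by $V$ and $s_1,\dots,s_{n-1}$, with the
single relation $[x,y]+\sum_is_i=0$. It is free on $x,y,s_1,\dots,s_{n-2}$, and
it maps onto $\fk_n$ by $v\mapsto v_n$, $s_i\mapsto t_{in}$. We define an action
of $\ft$ on $\ff$ by derivations. For $i,j<n$ and $w\in V$, set
\begin{gather*}
v_i(w)=\langle v,w\rangle s_i,\qquad v_i(s_i)=[s_i,v],\qquad
t_{ij}(s_i)=[s_i,s_j],\qquad t_{ij}(s_j)=[s_j,s_i],\\
v_n=\ad v,\qquad t_{in}=\ad s_i,
\end{gather*}
where $v_i$ and $t_{ij}$ kill the remaining generators. The relation of $\ff$
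is preserved, since $v_i([x,y])=[v,s_i]$ and $t_{ij}(s_i+s_j)=0$.

Let us check (\ref{rel}). For $i,j,k<n$, the commutator $[v_i,w_j]$ sends $s_i$
to $-w_j([s_i,v])=\langle v,w\rangle[s_i,s_j]$, sends $s_j$ to
$\langle v,w\rangle[s_j,s_i]$, and kills the other generators. So it equals
$\langle v,w\rangle t_{ij}$. Both composites of $v_k$ and $t_{ij}$ kill every
generator, so $[v_k,t_{ij}]=0$. When one of the indices is $n$, these two
relations follow from $[\xi,\ad a]=\ad\xi(a)$ for a derivation $\xi$. Finally,
$\sum_{i=1}^nv_i$ kills $V$ and the $s_j$, which gives the last relation.

The composite $\ff\to\fk_n\to\on{Der}(\ff)$ is the adjoint representation. It is
injective, so $\ff\to\fk_n$ is an isomorphism. \hfill\qed\medskip

By symmetry, the lemma applies to each $\fk_i$.

\begin{corollary}\label{cor:cent}
Let $a\in\ft'$.

(a) If $a\in\fk_i$ and $[x_i,a]=0$ for some $i$, then $a=0$.

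(b) If $[x_i,a]=0$ for all $i$, then $a=0$.
\end{corollary}

{\em Proof.} For $n=1$ we have $\ft'=0$. Let $n\geq2$. In (a), Lemma
\ref{lem:free} gives $a\in\CC x_i\cap\ft'=0$. In (b), the image of $a$ in
$\ft_{1,n-1}$ vanishes by induction on $n$, so $a\in\fk_n$ and (a) applies.
\hfill\qed\medskip

\subsection{The action of $\fd$ and the groups $\GG_n$}

Write $X=\bigl(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\bigr)$,
$\Delta_0=\bigl(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\bigr)$,
$d=\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$ for the standard
basis of $\fsl_2$. It acts on $V$ in the basis $(x,y)$, so that $Xy=x$ and
$\Delta_0x=y$. The relations (\ref{rel}) are invariant, so $\fsl_2$ acts on
$\ft$ by derivations which kill the $t_{ij}$.

As in \cite{CEE}, let $\fd$ be generated by $\fsl_2$ and elements $\delta_{2m}$
($m\geq1$), with relations
\begin{equation}\label{rel:d}
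[X,\delta_{2m}]=0,\qquad[d,\delta_{2m}]=2m\delta_{2m},\qquad
(\ad\Delta_0)^{2m+1}(\delta_{2m})=0.
\end{equation}

\begin{proposition}\label{prop:der}
The action of $\fsl_2$ extends to an action of $\fd$ by derivations of $\ft$,
such that
$$
\delta_{2m}(x_i)=0,\qquad
\delta_{2m}(t_{ij})=[t_{ij},(\ad x_i)^{2m}(t_{ij})],\qquad
\delta_{2m}(y_i)=\sum_{j\neq i}r_{ij},
$$
where
$r_{ij}=\frac12\sum_{p+q=2m-1}[(\ad x_i)^p(t_{ij}),(-\ad x_i)^q(t_{ij})]$.
This action commutes with $S_n$ and descends to $\bar\ft_{1,n}$.
\end{proposition}

{\em Proof.} Write $\delta=\delta_{2m}$ and $\psi(u)=u^{2m}$. By parity,
$\psi_{ji}=\psi_{ij}$ and $r_{ji}=-r_{ij}$. The Leibniz rule gives a telescoping
sum for $[x_i,r_{ij}]$, and we find
\begin{equation}\label{tel}
[x_i,r_{ij}]=[\psi_{ij},t_{ij}]=-\delta(t_{ij}),\qquad[x_k,r_{ij}]=0.
\end{equation}

Let $\fl$ be the Lie algebra with the same generators as $\ft$ and with
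relations (\ref{rel}) and (\ref{braid}), except that $[y_k,t_{ij}]=0$ and
$[y_k,y_j]=0$ are omitted. Let $\pi:\fl\to\ft$ be the projection. The formulas
for $\delta$ define a derivation $\fl\to\ft$ along $\pi$. Indeed, the relations
containing an $x$ are respected, by (\ref{tel}) and the last identity of
(\ref{fbraid}). The relations (\ref{braid}) are respected because (\ref{fbraid})
gives $\delta(t_{ij})=[t_{ij},\sum_{a<b}\psi_{ab}]$, so that $\delta$ agrees on
the $t_{ij}$ with an inner derivation.

For $a\in\fl$ and $b\in\on{Ker}\pi$ we have $\delta[a,b]=[\pi(a),\delta b]$. So
$\delta$ descends to $\ft$ provided that it kills the omitted relators
$b=[y_k,t_{ij}]$ and $b=[y_k,y_j]$. In both cases $\delta b\in\fk_k\cap\ft'$,
since $y_k$ and $\delta y_k$ lie in the ideal $\fk_k$. By Corollary
\ref{cor:cent}(a), it is enough to show that $\delta[x_k,b]=0$. In $\fl$ we have
$$
[x_k,[y_k,t_{ij}]]=-\sum_{a\neq k}[t_{ka},t_{ij}]=0,
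$$
which settles the first case. With $Y=\sum_ay_a$, we also have in $\fl$
$$
[x_k,[y_k,y_j]]=[Y,t_{kj}]+\sum_{l\neq j,k}\bigl([y_j,t_{kl}]-[y_l,t_{kj}]\bigr).
$$
The sum is killed by $\delta$, by the first case. So is $[Y,t_{kj}]$, since
$\delta Y=0$ and $\pi(Y)$ is central. Hence $\delta$ is a derivation of $\ft$.

The first two relations (\ref{rel:d}) are clear on the $x_i$ and $y_i$. They say
that $\delta$ is a highest weight vector of weight $2m$ in the finite
dimensional $\fsl_2$-module of derivations of degree $2m+2$, and this implies
the third. Finally, $\delta$ commutes with $S_n$ and kills $\sum_ix_i$ and
$\sum_iy_i$. \hfill\qed\medskip

Grade $\fd$ by $\deg\fsl_2=0$ and $\deg\delta_{2m}=2m+2$. Then
$\fd=\fd_+\rtimes\fsl_2$, where $\fd_+$ is generated by the elements
$(\ad\Delta_0)^p(\delta_{2m})$, $0\leq p\leq2m$. So $\ft\rtimes\fd_+$ is
positively graded, and its components are finite dimensional $\fsl_2$-modules.
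We can therefore form the groups
$$
\tilde\GG_n:=\exp\bigl((\ft_{1,n}\rtimes\fd_+)^\wedge\bigr)\rtimes\on{SL}_2(\CC),
\qquad
\GG_n:=\exp\bigl((\bar\ft_{1,n}\rtimes\fd_+)^\wedge\bigr)\rtimes\on{SL}_2(\CC),
$$
on which $S_n$ acts. The subgroup $\exp(\hat\ft')$ of $\tilde\GG_n$ is normal.
For $a\in\CC^\times$, set $a^d:=\on{diag}(a,a^{-1})$. Then $\Ad(a^d)$ multiplies
$x_i$, $y_i$, $t_{ij}$, $X$, $\delta_{2m}$ by $a$, $a^{-1}$, $1$, $a^2$,
$a^{2m}$ respectively.

\section{The flat connection on $\cM_{1,n}$ and $\cM_{1,[n]}$}\label{sect:conn}

\subsection{The bundles $\cP_n$ and $\cP_{[n]}$}

Let $\HH$ be the upper half plane, and let $(\zz,\tau)=(z_1,\dots,z_n,\tau)$ be
the coordinates on $\CC^n\times\HH$. Set $z_{ij}=z_i-z_j$,
$x_\zz=\sum_iz_ix_i$ and $y_\zz=\sum_iz_iy_i$. The group
$\Gamma=\ZZ^{2n}\rtimes(\on{SL}_2(\ZZ)\times S_n)$ acts on $\CC^n\times\HH$. It
is generated by the translations $A_i:z_i\mapsto z_i+1$ and
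$B_i:z_i\mapsto z_i+\tau$, the permutations
$\sigma:\zz\mapsto(z_{\sigma^{-1}(i)})_i$, and, in the notation of \cite{CEE},
$$
S:(\zz,\tau)\mapsto(\zz,\tau+1),\qquad T:(\zz,\tau)\mapsto(\zz/\tau,-1/\tau).
$$
Let $U\subset\CC^n\times\HH$ be the open set where $z_{ij}\notin\ZZ+\ZZ\tau$ for
all $i\neq j$. Let $U/\CC$ be its quotient by simultaneous translations of the
$z_i$; the diagonal subgroup $\ZZ^2\subset\ZZ^{2n}$ acts trivially on it. Then
$\cM_{1,[n]}$ is the orbifold quotient of $U/\CC$ by $\Gamma/\ZZ^2$, and
$\cM_{1,n}$ is obtained by omitting $S_n$.

\begin{proposition}\label{prop:bundle}
There is a unique family of holomorphic maps
$c_g:\CC^n\times\HH\to\tilde\GG_n\rtimes S_n$ ($g\in\Gamma$) such that
$c_{gg'}=(g'^*c_g)\,c_{g'}$ and
$$
c_{A_i}=c_S=1,\qquad c_{B_i}=e^{-\lambda x_i},\qquad c_\sigma=\sigma,\qquad
c_T=\tau^d\exp\Bigl(\frac\lambda\tau(X+x_\zz)\Bigr).
$$
Its image $\bar c_g$ in $\GG_n\rtimes S_n$ is a cocycle for the action of
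$\Gamma/\ZZ^2$ on $U/\CC$.
\end{proposition}

{\em Proof.} Uniqueness is clear. Let $\sigma_g$ be the image of $g$ in $S_n$.
Let $j_g=\alpha\tau+\beta$, where $(\alpha,\beta)$ is the bottom row of the
image of $g$ in $\on{SL}_2(\ZZ)$. Recall that $X,x_1,\dots,x_n$ commute, and set
$$
h=\exp\Bigl(-\frac{\lambda}{\tau-\tau^*}
\Bigl(X+\sum_i(z_i-z_i^*)x_i\Bigr)\Bigr),\qquad
c_g=(g^*h)\,j_g^d\,\sigma_g\,h^{-1},
$$
where $\tau^*,z_i^*$ are the complex conjugates. This is a cocycle because
$j_g^d\sigma_g$ is one. Its values on $A_i,B_i,S,\sigma$ are visibly as stated.
For $T$, we have
$$
\tau^{-d}(T^*h)\tau^d=\exp\Bigl(-\frac{\lambda}{\tau-\tau^*}
\Bigl(\frac{\tau^*}{\tau}(X+x_\zz)-\sum_iz_i^*x_i\Bigr)\Bigr)
=\exp\Bigl(\frac\lambda\tau(X+x_\zz)\Bigr)h,
$$
as required. The $c_g$ are holomorphic for generators $g$, hence for all $g$.
The last assertion holds because $\sum_i\bar x_i=0$, which makes the image of
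$h$ invariant under simultaneous translations. \hfill\qed\medskip

The rule $g^*f=\bar c_gf$ for local sections $f$ thus defines a principal
$\GG_n\rtimes S_n$-bundle $\cP_{[n]}$ on $\cM_{1,[n]}$, and a principal
$\GG_n$-bundle $\cP_n$ on $\cM_{1,n}$. These are the bundles of \cite{CEE}.

For a $1$-form $\omega$ on $U$ with values in $\on{Lie}(\tilde\GG_n)$, set
$$
\omega^g:=\Ad(c_g^{-1})(g^*\omega)-c_g^{-1}\dd c_g.
$$
We have $\omega^{gg'}=(\omega^g)^{g'}$, and the connection $\dd-\omega$ is
$\Gamma$-equivariant if and only if $\omega^g=\omega$ for all $g$.

\subsection{The KZB form}

Let $\theta(z)=\theta(z|\tau)$ be the odd Jacobi theta function, normalized by
$\theta'(0)=1$. It is unchanged under $\tau\mapsto\tau+1$, its zeros are simple
and form the lattice $\ZZ+\ZZ\tau$, and
$$
\theta(z+1)=-\theta(z),\qquad
\theta(z+\tau)=-e^{-\lambda\tau/2-\lambda z}\theta(z).
$$
Consider the following power series in $u$:
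$$
k(z,u)=\frac{\theta(z+u)}{\theta(z)\theta(u)}-\frac1u,\qquad
\rho(u)=\frac{e^{\lambda u}-1}{u},
$$
$$
\varphi(u)=\wp(u)-\frac1{u^2}=\sum_{m\geq1}(2m+1)G_{2m+2}(\tau)u^{2m}.
$$
Here $\wp$ is the Weierstrass function, and
$G_{2m+2}(\tau)=\sum_{(a,b)\neq(0,0)}(a+b\tau)^{-2m-2}$ is the Eisenstein series,
a modular form of weight $2m+2$. The properties of $\theta$ give
\begin{equation}\label{k:per}
k(-z,-u)=-k(z,u),\quad k(z+1,u)=k(z,u),\quad
e^{\lambda u}k(z+\tau,u)=k(z,u)-\rho(u).
\end{equation}
Moreover, $k(z,u)-1/z$ is holomorphic at $z=0$, with value
$(\theta'/\theta)(u)-1/u$. The function $(\theta'/\theta)'+\wp$ is elliptic and
entire, so it is a constant $\nu(\tau)$. Hence $\partial_uk$ is holomorphic at
$z=0$, and
\begin{equation}\label{k:zero}
(\partial_uk)(0,u)=\nu(\tau)-\varphi(u).
\end{equation}

For a series $f(z,u)$, set $Df:=f\,\dd z+\lambda^{-1}(\partial_uf)\,\dd\tau$.
Let $\kappa_{ij}$ be obtained from $Dk$ by substituting $z=z_{ij}$,
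$u=\ad x_i$ and applying the result to $t_{ij}$. By (\ref{k:per}),
$\kappa_{ij}=\kappa_{ji}$. Set
$\delta_\varphi:=\sum_{m\geq1}(2m+1)G_{2m+2}(\tau)\delta_{2m}$. The {\em KZB
form} is
$$
\omega:=\omega_0-\lambda^{-1}\delta_\varphi\,\dd\tau+\sum_{i<j}\kappa_{ij},
\qquad\text{where}\quad
\omega_0:=-\lambda^{-1}\Delta_0\,\dd\tau-\sum_iy_i\,\dd z_i.
$$
In other words, $\omega=\sum_iK_i\,\dd z_i+\Delta\,\dd\tau$, with
$$
K_i=-y_i+\sum_{j\neq i}k(z_{ij},\ad x_i)(t_{ij}),\qquad
\Delta=-\frac1\lambda\Bigl(\Delta_0+\delta_\varphi
-\sum_{i<j}(\partial_uk)(z_{ij},\ad x_i)(t_{ij})\Bigr).
$$
These are the expressions of \cite{CEE}, where $\partial_uk$ is denoted $g$ and
$(2m+1)G_{2m+2}$ is written $a_{2m}E_{2m+2}$.

\begin{theorem}[Calaque--Enriquez--Etingof]\label{thm:main}
The connection $\dd-\omega$ on $U$ is $\Gamma$-equivariant and flat. The bundles
$\cP_n\to\cM_{1,n}$ and $\cP_{[n]}\to\cM_{1,[n]}$ each carry a unique flat
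connection whose pull-back to $U$ is
$\dd-\sum_i\bar K_i\,\dd z_i-\bar\Delta\,\dd\tau$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{A vanishing lemma}

The complement of $U$ is the union of the $\ZZ^{2n}$-translates of the
hypersurfaces $H_{ij}=\{z_i=z_j\}$. Call a point of $H_{ij}$ {\em generic} if it
lies on no other component of this union. Near such a point,
\begin{equation}\label{pole}
\omega=t_{ij}\,\dd\log z_{ij}+\alpha,\qquad\text{with $\alpha$ holomorphic.}
\end{equation}

\begin{lemma}\label{lem:van}
Let $\eta$ be a holomorphic differential form on $U$ with values in $\hat\ft'$.
Assume that $A_i^*\eta=\eta$ and $B_i^*\eta=e^{-\lambda\ad x_i}\eta$ for all
$i$, and that $\eta$ extends holomorphically to the generic points of each
$H_{ij}$. Then $\eta=0$.
\end{lemma}

{\em Proof.} By equivariance, $\eta$ is holomorphic outside an analytic subset
of codimension $2$. By Hartogs' theorem, it is holomorphic on $\CC^n\times\HH$.

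Assume first that $\eta$ is a function, and fix $\tau$. Suppose that
$\eta(\cdot,\tau)\neq0$, and let $\eta_p$ be its nonzero component of lowest
degree. It is entire and periodic for $(\ZZ+\ZZ\tau)^n$, so it is constant by
Liouville's theorem. The next component satisfies
$$
A_i^*\eta_{p+1}=\eta_{p+1},\qquad
B_i^*\eta_{p+1}=\eta_{p+1}-\lambda[x_i,\eta_p].
$$
Its partial derivatives are therefore periodic, hence constant. So $\eta_{p+1}$
is affine in $\zz$, and it is constant by the first equation. The second
equation now gives $[x_i,\eta_p]=0$ for all $i$, which contradicts Corollary
\ref{cor:cent}(b).

In general, write $\eta=\eta'+\eta''\wedge\dd\tau$, where $\eta'$ and $\eta''$
involve only the $\dd z_i$. The $\dd z_i$ are $\ZZ^{2n}$-invariant modulo
$\dd\tau$. So the case of functions applies to the coefficients of $\eta'$, and
then to those of $\eta''$. \hfill\qed\medskip

\subsection{Equivariance}

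Invariance of $\omega$ under $A_i$, $S$ and $S_n$ is clear from the definition.

\begin{lemma}\label{lem:B}
We have $\omega^{B_i}=\omega$.
\end{lemma}

{\em Proof.} Write $u=\ad x_i$, so that $\omega^{B_i}=e^{\lambda u}B_i^*\omega$.
The terms $\delta_\varphi\,\dd\tau$ and $\kappa_{jl}$ with $j,l\neq i$ do not
involve $z_i$ and commute with $x_i$, so they are unchanged.

Since $D\circ e^{\lambda u}=e^{\lambda u}(D+\dd\tau)$, applying $D$ to the last
identity of (\ref{k:per}) gives
$$
e^{\lambda u}B_i^*\kappa_{ij}-\kappa_{ij}
=-\bigl(\rho(u)\,\dd z_{ij}+\lambda^{-1}\rho'(u)\,\dd\tau\bigr)(t_{ij}).
$$
On the other hand, $B_i^*\omega_0=\omega_0-y_i\,\dd\tau$ and
$[x_i,\omega_0]=\lambda^{-1}y_i\,\dd\tau+\sum_{j\neq i}t_{ij}\,\dd z_{ij}$. Hence
$$
e^{\lambda u}B_i^*\omega_0-\omega_0=\sum_{j\neq i}\rho(u)(t_{ij})\,\dd z_{ij}
+\bigl(\lambda^{-1}\rho(u)-e^{\lambda u}\bigr)(y_i)\,\dd\tau.
$$
Here $\lambda^{-1}\rho(u)-e^{\lambda u}=-\lambda^{-1}\rho'(u)u$ and
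$-u(y_i)=\sum_{j\neq i}t_{ij}$. So the change in $\omega_0$ cancels the change
in $\sum_{j\neq i}\kappa_{ij}$. \hfill\qed\medskip

\begin{lemma}\label{lem:T}
We have $\omega^T=\omega$.
\end{lemma}

{\em Proof.} We check that $\eta=\omega^T-\omega$ satisfies the hypotheses of
Lemma \ref{lem:van}.

{\em Automorphy.} The form $\omega$ is invariant under $\ZZ^{2n}$. So is
$\omega^T$, because $\ZZ^{2n}$ is normal in $\Gamma$. This gives the required
transformation rules for $\eta$.

{\em Poles.} On $H_{ij}$, the element $t_{ij}$ commutes with $d$, $X$ and
$x_\zz$, so it is fixed by $\Ad(c_T)$. Also
$T^*\dd\log z_{ij}=\dd\log z_{ij}-\dd\log\tau$. So $\omega^T$ has the form
(\ref{pole}) as well, and $\eta$ is holomorphic at the generic points of
$H_{ij}$.

{\em Values.} We compute modulo $\hat\ft'$, where the $\kappa_{ij}$ vanish. Both
$T^*(G_{2m+2}\,\dd\tau)$ and $\Ad(c_T)(\delta_{2m})$ are obtained by multiplying
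by $\tau^{2m}$, so the term $\delta_\varphi\,\dd\tau$ is invariant. Next,
$\omega_0=\dd F\cdot F^{-1}$ for $F=e^{-y_\zz}e^{-\tau\Delta_0/\lambda}$. Since
$X+x_\zz\equiv\Ad(e^{-y_\zz})(X)$, we have, modulo $\exp(\hat\ft')$,
$$
c_TF\equiv e^{-y_\zz/\tau}\,\tau^de^{\lambda X/\tau}e^{-\tau\Delta_0/\lambda}
=e^{-y_\zz/\tau}\begin{pmatrix}0&\lambda\\-1/\lambda&1/\tau\end{pmatrix}
=(T^*F)\begin{pmatrix}0&\lambda\\-1/\lambda&0\end{pmatrix}.
$$
The last matrix is constant, so $\omega_0^T\equiv\omega_0$. Hence $\eta$ takes
its values in $\hat\ft'$. \hfill\qed\medskip

\subsection{Flatness}

\begin{lemma}\label{lem:flat}
The form $R=\dd\omega-\frac12[\omega,\omega]$ vanishes.
\end{lemma}

{\em Proof.} We apply Lemma \ref{lem:van} again.

{\em Automorphy.} The required transformation rules follow from the invariance
of $\omega$ under $\ZZ^{2n}$.

{\em Values.} Modulo $\hat\ft'$, the form $\omega$ equals
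$-\lambda^{-1}(\Delta_0+\delta_\varphi)\,\dd\tau-\sum_iy_i\,\dd z_i$. This form
is closed, and its coefficients commute modulo $\hat\ft'$. So $R$ takes its
values in $\hat\ft'$.

{\em Poles.} By (\ref{pole}), near a generic point of $H_{ij}$, the form $R$ is
the sum of a holomorphic form and of $-\dd\log z_{ij}\wedge[t_{ij},\alpha]$. It
is therefore holomorphic if $t_{ij}$ commutes with the pull-back of $\alpha$ to
$H_{ij}$. By (\ref{k:zero}), this pull-back is
\begin{align*}
&-\lambda^{-1}\bigl(\Delta_0+(\delta_\varphi+\varphi_{ij})-\nu(\tau)t_{ij}\bigr)
\,\dd\tau-(y_i+y_j)\,\dd z_i-\sum_{k\neq i,j}y_k\,\dd z_k\\
&\qquad+\sum_{k\neq i,j}(\kappa_{ki}+\kappa_{kj})
+\sum_{\substack{k<l\\k,l\neq i,j}}\kappa_{kl}.
\end{align*}
Now $t_{ij}$ commutes with $\Delta_0$, $y_i+y_j$ and $y_k$. It commutes with
$\delta_\varphi+\varphi_{ij}$, since
$\delta_\varphi(t_{ij})=[t_{ij},\varphi_{ij}]$ by Proposition \ref{prop:der}.
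It commutes with the last two sums by (\ref{fbraid}), since $z_{ki}=z_{kj}$ on
$H_{ij}$. \hfill\qed\medskip

{\em End of proof of Theorem \ref{thm:main}.} The first assertion follows from
Lemmas \ref{lem:B}, \ref{lem:T} and \ref{lem:flat}. The image $\bar\omega$ of
$\omega$ is invariant under simultaneous translations, and its contraction with
$\sum_i\partial/\partial z_i$ is $-\sum_i\bar y_i=0$. So $\dd-\bar\omega$ comes
from a flat connection on $U/\CC$, which is equivariant for the cocycle
$\bar c_g$. This is the same as a flat connection on $\cP_{[n]}$ and, forgetting
$S_n$, on $\cP_n$. Such a connection is determined by its pull-back to $U$.
\hfill\qed\medskip

\begin{remark}
Give degree $1$ to $y_i,t_{ij},\Delta_0,\delta_{2m}$, degree $0$ to $x_i,d$, and
degree $-1$ to $X$. Then $\omega$ is homogeneous of degree $1$, so $\dd\omega$
and $[\omega,\omega]$ vanish separately, as in \cite{CEE}. For $n=2$, the first
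equation is the heat equation $\lambda\partial_\tau k=\partial_z\partial_uk$,
which thus comes out of the proof.
\end{remark}

\section{Configuration spaces and formality}\label{sect:form}

Fix $\tau$, and let $C(E,n)$ be the configuration space of $n$ ordered points on
$E=\CC/(\ZZ+\ZZ\tau)$. By Theorem \ref{thm:main}, $\dd-\sum_iK_i\,\dd z_i$ is an
$S_n$-equivariant flat connection on the $\exp(\hat\ft_{1,n})$-bundle over
$C(E,n)$ defined by the $c_{A_i}$ and $c_{B_i}$. Its image in
$\hat{\bar\ft}_{1,n}$ descends to $C(E,n)/E$. Let
$\mu_n:\on{PB}_{1,n}=\pi_1(C(E,n))\to\exp(\hat\ft_{1,n})$ be its monodromy.

For a finitely generated group $\Pi$, denote by $\on{Lie}\Pi$ the Lie algebra of
its prounipotent completion over $\CC$. We use two standard facts: this functor
is right exact, and it takes a free group of rank $n$ to a completed free Lie
algebra of rank $n$.

\begin{corollary}[\cite{Bez,CEE}]
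The map $\mu_n$ induces an isomorphism of filtered Lie algebras
$\on{Lie}\on{PB}_{1,n}\simeq\hat\ft_{1,n}$. In particular, $\on{PB}_{1,n}$ is
formal.
\end{corollary}

{\em Proof.} For $n=1$, the logarithms of the monodromies along the two periods
are, up to sign, $y_1$ and $\lambda x_1-\tau y_1$. They form a basis of
$\ft_{1,1}$.

Let $n\geq2$. Forgetting the last point is a locally trivial fibration
$C(E,n)\to C(E,n-1)$ (\cite{FN}). Its fiber is $E$ minus $n-1$ points, whose
fundamental group $\Pi$ is free of rank $n$. Modulo $\hat\fk_n$, the connection
for $n$ points is the pull-back of the connection for $n-1$ points. We get a
commutative diagram with exact rows
$$
\begin{array}{ccccccccc}
&&\on{Lie}\Pi&\to&\on{Lie}\on{PB}_{1,n}&\to&\on{Lie}\on{PB}_{1,n-1}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&\hat\fk_n&\to&\hat\ft_{1,n}&\to&\hat\ft_{1,n-1}&\to&0.
\end{array}
$$
On the fiber, the connection and the cocycle take their values in $\hat\fk_n$
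and $\exp(\hat\fk_n)$. The logarithms of the monodromies along the two periods
are, up to sign and terms of degree $\geq2$, $y_n$ and $\lambda x_n-\tau y_n$.
By (\ref{pole}), the monodromy around the $i$th puncture is conjugate in
$\exp(\hat\fk_n)$ to $e^{\pm\lambda t_{in}}$. So the left vertical map is
surjective on abelianizations. Its source and target are completed free Lie
algebras of rank $n$ (Lemma \ref{lem:free}), so it is an isomorphism.

By induction and a diagram chase, the middle map is an isomorphism. It respects
the lower central series, which on $\hat\ft_{1,n}$ is the degree filtration.
\hfill\qed\medskip

\end{document}
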